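# Exact scaling of local correlations in kicked chains at the ballistic front

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local correlators of generic kicked chains are known exactly on the edge of the causal light cone, where they are exponentially small. The cost of moving inside the cone grows exponentially with the depth. Here we reach depths proportional to the time $t$. For every kicked chain we find an explicit velocity $v$ beyond which all correlators decay exponentially. In the kicked Ising chain $v$ does not depend on the integrability-breaking field $h$. For generic coupling and kick strength we determine the correlators of all local observables at the front $n\approx vt$, in the limit $t\to\infty$ with $ht^{2/3}$ bounded. They are given by one explicit scaling function, which contains all orders in $h$. No dual-unitarity, noise or averaging is used.

*Introduction.* Spatiotemporal correlations of local observables are among the most direct probes of many-body dynamics. Outside integrable models they can seldom be calculated. Dual-unitary systems are an exception, since their correlations are confined to the light cone edges and follow from small transfer matrices [1].

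Gutkin, Braun, Akila, Waltner and Guhr showed that the edge correlators remain calculable in arbitrary kicked chains [2]. Claeys and Lamacraft obtained the analogous result for circuits [3]. Away from dual-unitarity, however, the edge generically carries only an exponentially small tail of the signal. The signal itself travels more slowly, at a depth where the transfer matrices have dimension exponential in $t$.

Later exact results rely on special structure. They concern integrable circuits [4], extensions of dual-unitarity [5], and circuits with solvable or asymptotically solvable influence matrices [6]. For perturbed dual-unitary circuits there is a path-sum formula, established for certain noise-averaged gates and tested numerically for clean ones [7]. The kicked Ising chain (KIC) is solved without longitudinal field [8], and free Ising fermions are known to form Airy fronts [9].

Our aim is to locate the front in a clean kicked chain and to calculate the correlations on it when both dual-unitarity and integrability are broken. The velocity bound below holds for all parameters. The formula for the front is asymptotically exact for a weak longitudinal field, on the time scale $|h|^{-3/2}$ at which this field changes the front at leading order. To our knowledge, no such formula was previously available at a macroscopic depth in the non-integrable KIC away from dual-unitarity.

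*Kicked chains (KC).* We use the model of [2], with $L$ states per site and Floquet operator
$$U=U_IU_K,\qquad U_I=e^{i\sum_x f_1(s_x,s_{x+1})},\qquad U_K=\bigotimes_x u_2 .\tag{1}$$
Here $f_1$ is real, $U_I$ is diagonal, and $u_2$ is unitary. The matrix $u_1$ has the entries $e^{if_1(a,a')}/\sqrt L$. The chain is long enough for its boundary to play no role.

Write $\langle\cdot\rangle$ for the normalized trace, $\langle B,A\rangle=\langle B^\dagger A\rangle$, and $\|A\|^2=\langle A,A\rangle$. Let $A,B$ be traceless Hermitian operators on the sites $1,\dots,n_0$, and let $B_n$ be $B$ shifted by $n>0$. We study
$$C(n,t)=\langle B_n,U^tAU^{-t}\rangle .\tag{2}$$

*Correlations between local operators.* Let $\mu_1=\min_{a\ne a'}|(u_1u_1^\dagger)_{aa'}|$. Let $\mu_2$ be the smallest singular value of the matrix with entries $|(u_2)_{aa'}|^2$. Set
$$v=\min_{i=1,2}\sqrt{1-\mu_i^2},\qquad g(\kappa)=\operatorname{arsinh}(v\sinh\kappa).\tag{3}$$
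In the supplementary material we prove that every KC satisfies
$$|C(n,t)|\le\|A\|\|B\|\,e^{\,tg(\kappa)-\kappa(n-n_0)}\qquad\text{for all }\kappa\ge0.\tag{4}$$
Since $g(\kappa)=v\kappa+O(\kappa^3)$, correlations decay exponentially on every ray $n/t>v$. Dual-unitary chains have $v=1$, while generic chains have $v<1$.

*KIC model.* For $L=2$, with Pauli matrices $X,Y,Z$, we take
$$U=e^{-i\sum_x(JZ_xZ_{x+1}+hZ_x)}\,e^{-ib\sum_xX_x}.\tag{5}$$
Here $v=\min(|\sin2J|,|\sin2b|)$, and the exponent in (4) can be doubled. For every $h$,
$$|C(n,t)|\le\|A\|\|B\|\,e^{\,2tg(\kappa)-2\kappa(n-n_0)}.\tag{6}$$
At $b=\pi/4$ and fixed depth this gives the exponential rate of $(\sin^22J)^t$, which the edge formula of [2] attains at $h=0$.

From now on $J$ and $b$ are fixed and generic, meaning that
$$0<v<\max(|\sin2J|,|\sin2b|).$$
Let $\mathcal U_0$ denote conjugation by $U$ at $h=0$, which is a free evolution of Majorana fermions. Define
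$$\Gamma=2\sum_{m\in\mathbb Z}\langle Z_0,\mathcal U_0^mZ_0\rangle\ \ge0\tag{7}$$
and the scaling variables
$$\ell=\Big(\frac{v(1-v^2)t}{2}\Big)^{1/3},\qquad \xi=\frac{n-vt}{\ell},\qquad s=\Gamma h^2\ell t.\tag{8}$$
The next two statements hold as $t\to\infty$, uniformly for $|h|t^{2/3}$ bounded and $\xi$ bounded from below.

First, the many-body evolution reduces to a two-particle transfer operator. For every $\varepsilon>0$,
$$C(n,t)=\langle B^{(2)}_n,\mathbf T^tA^{(2)}\rangle+O(t^{-5/6+\varepsilon}),\qquad \mathbf T=e^{-\Gamma h^2d}\,\mathcal U_0 .\tag{9}$$
Here $A^{(2)},B^{(2)}$ are the parts of $A,B$ that are bilinear in the fermions, and $d$ is the distance between the two fermions. Only $O(t^2)$ states enter (9).

Second, the two-particle problem can be solved. This gives our main result,
$$\boxed{\ \ell^2\,C(n,t)=a_Aa_B\,F(\xi,s)+o(1).\ }\tag{10}$$
The constants $a_A,a_B$ are given in (S5). The function $F$ is the same for all $J,b,A,B$:
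$$F(\xi,s)=\int_{1-i\infty}^{1+i\infty}\frac{d\lambda}{2\pi i}\;e^{\lambda^3/12-\lambda\xi}\,K(\lambda,s),\tag{11}$$
$$K(\lambda,s)=\Big(\frac s\lambda\Big)^{1/3}\sum_{j\ge1}\frac{e^{-\zeta_j\lambda^{1/3}s^{2/3}}}{2\zeta_j},\qquad K(\lambda,0)=\frac1{\sqrt{4\pi\lambda}},\tag{12}$$
where $-\zeta_j$ are the zeros of $\mathrm{Ai}'$.

On the line $b=\pi/4$ considered in [2], all constants have closed forms. For $A=B=X_1$,
$$\ell^2\,C(n,t)=\cos^2(2J)\,F(\xi,s)+o(1),\qquad \Gamma=2\sum_{m\in\mathbb Z}(-1)^m(\cos2J)^{2m^2}>0.\tag{13}$$
This correlator is of order $t^{-2/3}$ and sits at the depth $(1-|\sin2J|)t$ inside the light cone.

At $s=0$ we recover the free front, $F(\xi,0)=\mathrm{Ai}(\xi)^2$. In the opposite limit,
$$\lim_{s\to\infty}sF(-s^2y,s)=\int_{1-i\infty}^{1+i\infty}\frac{d\lambda}{2\pi i}\,e^{\lambda y}K(\lambda,1).\tag{14}$$
Within the scaling regime, and for $\Gamma>0$, the width of the front therefore crosses over from $t^{1/3}$ to $h^4t^3$. Its height crosses over from $t^{-2/3}$ to $(ht)^{-2}$.

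The mechanism is as follows. The two fermions are joined by a string of $X$ operators, and the field can insert a $Z$ anywhere on this string. An isolated insertion emits left-moving fermions, so the resulting operator cannot keep up with the front. Only close pairs of insertions survive, and they damp the string at the rate $\Gamma h^2$ per site.

Several ingredients have well-known precedents. Our weighted norms follow the Combes–Thomas method and the quantum-walk bounds on operator growth [10]. The sign that a passing fermion gives to a spin underlies the semiclassical theory of Sachdev and Young [11]. Rates of the form (7) occur in weak-coupling limits and in fidelity decay [12]. The linear damping in (9) is a dissipative, infinite-temperature counterpart of the confining potential of McCoy and Wu [13]. The function (12) is known from the area under the modulus of a Brownian bridge [14].

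*Conclusions.* We have extended the calculation of local correlators from the causal edge to the ballistic front. The bound (4) holds for every KC. For the KIC, eq. (10) shows that no smaller velocity works uniformly in $h$, and it gives the complete leading-order crossover of the front under weak integrability breaking.

We have not determined the limit $t\to\infty$ at fixed $h\neq0$, or the correlators on rays $n/t<v$. On those rays our weighted norms grow too quickly to control the return of emitted operators.

## Supplementary material

### A. Velocity bound for general kicked chains

Conjugate a plane rotation through the angle $\theta$ by $\mathrm{diag}(1,e^\kappa)$. The result has determinant $1$, and its squared entries sum to $2+4\sin^2\theta\sinh^2\kappa$. Its norm is therefore
$$\exp\operatorname{arsinh}\big(|\sin\theta|\sinh|\kappa|\big).\tag{S1}$$
Now let $\mathcal S$ be unitary, $\Pi$ an orthogonal projector, and $\mu$ the smallest singular value of $\Pi\mathcal S\Pi$ on the range of $\Pi$. By Jordan's lemma, the pair $\Pi,\ \mathcal S^\dagger\Pi\mathcal S$ splits into blocks of dimension at most two, with angles $|\sin\theta|\le\sqrt{1-\mu^2}$. Hence (S1), at this value of $|\sin\theta|$, bounds the norm of $e^{\kappa\Pi}\mathcal Se^{-\kappa\Pi}$.

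On a long open chain, let $\mathcal E_x$ be the space of operators supported on sites $\le x$. Let $\mathcal D_x\subset\mathcal E_x$ consist of those that are diagonal at $x$, so that $\mathcal E_{x-1}\subset\mathcal D_x$. The kick preserves every $\mathcal E_x$, and the interaction preserves every $\mathcal D_x$.

First give $\mathcal E_x\ominus\mathcal E_{x-1}$ the weight $e^{\kappa x}$. The kick is then an isometry. The interaction acts within the spaces
$$(\mathcal E_x\ominus\mathcal D_x)\oplus(\mathcal D_{x+1}\ominus\mathcal E_x).$$
The first summand is the sum of the spaces $\mathcal E_{x-1}\otimes|a\rangle\langle a'|$ with $a\ne a'$. The compression of the interaction to it acts on each of these as a unitary times $(u_1u_1^\dagger)_{aa'}$. Thus $\mu=\mu_1$.

Alternatively, give $\mathcal D_{x+1}\ominus\mathcal D_x$ the weight $e^{\kappa x}$. The interaction is then an isometry, and the kick acts within $(\mathcal D_x\ominus\mathcal E_{x-1})\oplus(\mathcal E_x\ominus\mathcal D_x)$. Its compression to the first summand is a unitary tensored with the matrix $|(u_2)_{aa'}|^2$, restricted to vectors of zero sum. Thus $\mu\ge\mu_2$.

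With the better choice, the weighted norm grows by at most $e^{g(\kappa)}$ per period. The weight is at most $e^{\kappa n_0}$ on $A$ and at least $e^{\kappa n}$ on $B_n$. The Cauchy–Schwarz inequality gives (4).

### B. Weights at both ends of an operator

For the KIC, conjugation by $U$ is
$$\mathcal U=e^{hV}\mathcal U_0,\qquad V=\sum_xV_x,\qquad V_x=-i[Z_x,\,\cdot\,].$$
Put $G_{2x-1}=X_x$ and $G_{2x}=Z_xZ_{x+1}$. The two layers of $\mathcal U_0$ are generated by the odd and by the even $G_j$, with angles $\theta=2b$ and $\theta=2J$. We call the layer with $|\sin\theta|=v$ weak and the other strong.

Define the cell of the index $j$ as $[j]=\lceil j/2\rceil$ if the even layer is weak, and as $[j]=\lfloor j/2\rfloor$ otherwise. Then $[j+1]-[j]$ equals $1$ for weak $G_j$ and $0$ for strong $G_j$.

For a Pauli string $P\ne1$, let $S$ be the set of $j$ for which $G_j$ anticommutes with $P$. Set
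$$x_-=[\min S+1],\qquad x_+=[\max S],\qquad d=x_+-x_-.$$
We regard these as operators that are diagonal in the Pauli basis. If the last nontrivial site of $P$ is $x$, then $\max S=2x-1$ when it carries $Z$, and $\max S=2x$ when it carries $X$ or $Y$. The left end is analogous. So $x_\pm$ locate the ends of $P$ to within one site. Since $V_x$ either annihilates $P$ or exchanges $X_x$ and $Y_x$, it commutes with $x_\pm$.

The gate $e^{-i\theta G_j/2}$ fixes $P$ if $j\notin S$. Otherwise it rotates $P$ towards $iG_jP$, whose set $S$ differs exactly at $j\pm1$. On each orbit, a layer is therefore a tensor product of plane rotations, one for each element of $S$ with the parity of that layer. Only the first factor can change $x_-$, and only the last can change $x_+$. The change is at most one cell in the weak layer and zero in the strong layer.

Suppose one factor $j$ moves both ends. Then $j\in S\subset\{j-1,j,j+1\}$. The set $S$ has an even number of even elements, because the product of the $G_{2x}$ over a long interval commutes with $P$. Hence $j$ is odd, and the orbit consists of $\{j\}$ and $\{j-1,j,j+1\}$. The two ends then move in opposite directions.

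Using (S1), and $g(|\alpha-\beta|)\le g(\alpha)+g(\beta)$ in the last case, we obtain for all traceless $O$ and all $\alpha,\beta\ge0$
$$\|e^{\alpha x_-+\beta x_+}\,\mathcal UO\|\le e^{g(\alpha)+g(\beta)}\,\|e^{\alpha x_-+\beta x_+}O\|.\tag{S2}$$
The choice $\alpha=\beta=\kappa$ proves (6).

For an operator at time $m$ we write
$$y_\pm=(x_\pm-vm)/\ell,\qquad \|O\|_m=\|e^{y_-+y_+}O\|.$$
Since $t\asymp\ell^3$, eq. (S2) has a consequence that we use repeatedly. *For fixed $\alpha,\beta\ge0$, the norm with weight $e^{\alpha y_-+\beta y_+}$ grows by at most a constant factor during $t$ periods, for any $h$.*

### C. Free evolution

Let $\gamma_{2x-1}=(\prod_{x'<x}X_{x'})Z_x$ and $\gamma_{2x}=(\prod_{x'<x}X_{x'})Y_x$, so that $G_j=i\gamma_j\gamma_{j+1}$. A *monomial* is a product $\gamma_{j_1}\cdots\gamma_{j_q}$ with $j_1<\dots<j_q$ and even degree $q$. It is a Pauli string with $x_-=[j_1]$ and $x_+=[j_q]$. Monomials span the local operators that are even under the spin flip $\prod_xX_x$.

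For $\gamma(f)=\sum_jf_j\gamma_j$ we have $\mathcal U_0\gamma(f)=\gamma(uf)$, with $u$ real orthogonal and of finite range. Let $s_1,c_1$ and $s_2,c_2$ be the sine and cosine of the weak and strong angles $\theta_1,\theta_2$. The $2\times2$ Fourier symbol of $u$ has the eigenvalues $e^{\mp i\omega(k)}$, where
$$\cos\omega=c_1c_2+s_1s_2\cos k,\qquad \sin^2\omega=s_2^2\sin^2k+(s_1c_2-c_1s_2\cos k)^2.\tag{S3}$$
As $|s_1|<|s_2|$, the two bands do not touch and are analytic near the real axis. From (S3),
$$\omega'^2=\frac{v^2}{1+\rho^2},\qquad \rho=\frac{s_1c_2-c_1s_2\cos k}{s_2\sin k}.$$
At the zeros of $\rho$ we have $\rho'=c_1$. So $\omega'$ has a unique maximum, at some $k_*\ne0,\pi$, and
$$\omega(k_*+p)=\omega_*+vp-\tfrac16v(1-v^2)p^3+O(p^4).\tag{S4}$$

Let $e$ be the Bloch wave with $ue=e^{-i\omega_*}e$, $e_{j+2}=e^{ik_*}e_j$ and $|e_1|^2+|e_2|^2=1$. We define
$$a_A=2\sum_{j<j'}A_{jj'}\operatorname{Im}(\bar e_je_{j'})\qquad\text{for}\qquad A^{(2)}=\sum_{j<j'}A_{jj'}\,i\gamma_j\gamma_{j'}.\tag{S5}$$
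For $A=G_j$ in the layer with angle $\theta_i$, first-order perturbation theory gives $a_A=\pm\,\partial\omega/\partial\theta_i$ at $k_*$. By (S3), $a_A^2=1-s_1^2/s_2^2$ for strong $G_j$, and $a_A=0$ for weak $G_j$. This yields the prefactor in (13).

Let $u^m(x)$ be the $2\times2$ block of $u^m$ between the cells $0$ and $x$. Put $y=(x-vm)/\ell$ and fix $\alpha>0$. Shift the Fourier contour to $k+i\alpha/\ell$. For $m\le t$, the two bands then contribute to $e^{\alpha y}u^m(x)$ integrands of modulus
$$O\big(e^{-\alpha m(v\mp\omega'(k))/\ell}\big),\qquad v\mp\omega'(k)\ge c\,|k\mp k_*|^2,$$
with distances taken modulo $2\pi$. Parseval's identity gives
$$\sum_xe^{2\alpha y}|u^m(x)|^2\lesssim(1+m/\ell)^{-1/2}.\tag{S6}$$
If $m/t\to\theta>0$, we substitute $k=\pm k_*+p/\ell$ and use (S4) with dominated convergence. Uniformly in $x$,
$$\ell\,u^m(x)=\theta^{-1/3}\mathrm{Ai}(y\theta^{-1/3})\big[e^{i(k_*x-\omega_*m)}ee^\dagger+\text{c.c.}\big]+o(1)\,e^{-\alpha y},\tag{S7}$$
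where $e$ is restricted to the cell $0$.

For $q$ fermions at scaled positions $y_1,\dots,y_q$ we have $y_-\le q^{-1}\sum_iy_i$ and $e^{\beta y_+}\le\sum_ie^{\beta y_i}$. Applying (S6) to each factor of a Slater determinant, we find for a fixed monomial $P$ of degree $q$ and fixed $\alpha>0$, $\beta\ge0$
$$\|e^{\alpha y_-+\beta y_+}\mathcal U_0^mP\|\lesssim(1+m/\ell)^{-q/4}.\tag{S8}$$

### D. Products with an isolated spin

For $z=(x,m)$ let $Z(z)=\mathcal U_0^{-m}Z_x$ and $|z|=\max(|x|,|m|)$.

**Lemma.** *Let $Q$ be a product, in any order, of $Z(z_1),\dots,Z(z_k)$ and a monomial of degree $q\ge0$. Suppose that $|z_i-z_1|\ge R$ for all $i>1$. Then $\langle Q\rangle=O(R^{-\infty})$. For every $m\ge m_1$, the part of $\mathcal U_0^mQ$ supported on sites $>x_1+R$ has norm $O(R^{-\infty})$. For fixed $k,q$, these bounds are uniform in the points, the monomial and $m$.*

*Proof.* Fix $k$ distinct velocities in $(-v,0)$. For sufficiently small $c>0$, each $z\ne0$ satisfies $|x-\nu m|<c|z|$ for at most one of these velocities $\nu$. So one of them obeys
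$$|x_i-x_1-\nu(m_i-m_1)|\ge c\,|z_i-z_1|\qquad\text{for all }i>1.\tag{S9}$$
We may assume $c<|\nu|$.

Fix a $(q+1)$-dimensional space of real wave packets with smooth Fourier transforms and group velocities within $c/8$ of $\nu$. Place two copies of this space at $x_1\pm\lfloor cR/4\rfloor$ at time $m_1$. From each copy choose a unit packet whose value $f_\pm$ at time zero vanishes at the $q$ indices of the monomial. The unitary $W=\gamma(f_+)\gamma(f_-)$ then commutes with the monomial.

By non-stationary phase, $u^mf_\pm$ lies, up to $O(R^{-\infty})$, within the distance $cR/8+c|m-m_1|/4$ of the point $x_1\pm cR/4+\nu(m-m_1)$. At time $m_1$ the two packets are thus on opposite sides of $x_1$. By (S9), at time $m_i$ they are on the same side of $x_i$ for each $i>1$.

The operator $Z_x$ commutes with $\gamma_j$ for $j<2x$ and anticommutes with it for $j\ge2x$. Hence, in operator norm,
$$WQW^\dagger=-Q+O(R^{-\infty}).$$
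Taking the trace proves the first claim. For $m\ge m_1$, the operator $\mathcal U_0^mW$ is supported on sites $\le x_1+R$ up to $O(R^{-\infty})$. The partial trace over these sites proves the second claim. ∎

In particular, the sum (7) converges rapidly. It is nonnegative because an autocorrelation is a positive definite sequence. We also have $\langle Z(x,m)Z_0\rangle=0$ for $x\ne0$. Indeed, on an open chain $Z_x$ is a product of Majorana operators whose number depends on $x$, and $\mathcal U_0$ conserves this number.

### E. Reduction to the two-particle transfer operator

We now assume $|h|\lesssim\ell^{-2}$. Fix $0<\eta<1/20$ and put
$$R=\lfloor\ell^\eta\rfloor,\qquad w=\ell^{1+\eta},\qquad \tau=R+\lceil3w/v\rceil .$$
A quantity is *negligible* if it is $O(\ell^{-\infty})$. We write $V_x(m)=\mathcal U_0^{-m}V_x\mathcal U_0^m=-i[Z(x,m),\,\cdot\,]$ and $V(m)=\sum_xV_x(m)$.

#### 1. Isolated insertions leave the front

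Let $P$ be a monomial of fixed degree with $d\le w$. Let $Q$ be either $V_xP$, or $V_{x'}(m)V_xP$ with $0\le m\le R$ and $|x'-x|>R$. We claim that
$$\Psi=\mathcal U^{\tau-R}\,\mathcal U_0^RQ\qquad\text{satisfies}\qquad\|\Psi\|_\tau=O(\ell^{-\infty})\,\|P\|_0 .\tag{S10}$$
The evolution in $\Psi$ includes the field.

By translation we may take $x_-(P)=0$. Then $Q=0$ unless $x\le w+1$. Only $O(w)$ sites influence $\Psi$. Let $M$ be the sum of the $Z_x$ over these sites.

The $k$-th derivative of $\Psi$ in $h$ is a sum of at most $(2\tau)^k$ products. Each consists of a unitary conjugate of $Q$ and $k$ unitary conjugates of $M$. The operator norm of $Q$ is bounded, and $\langle M^{2k}\rangle\le C_kw^k$. By Hölder's inequality for the trace, the Taylor remainder of order $k$ has norm
$$O\big((|h|\tau w^{1/2})^k\big)=O\big(\ell^{-k(1-3\eta)/2}\big).$$

Each Taylor coefficient is $\mathcal U_0^\tau$ applied to polynomially many products of the type in the Lemma. The point $(x,0)$ is isolated in all of them, because the new points have times greater than $R$. Since $k$ is arbitrary, the part $\Psi_>$ of $\Psi$ with $x_->2w$ has negligible unweighted norm. By Cauchy–Schwarz and (S2),
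$$\|\Psi_>\|_\tau^2\le\|\Psi_>\|\,\|e^{2y_-+2y_+}\Psi\|=O(\ell^{-\infty})\|P\|_0^2 .$$
On the remaining part, $y_-\le(2w-v\tau)/\ell\le-\ell^\eta$. Therefore
$$\|\Psi-\Psi_>\|_\tau\le e^{-\ell^\eta}\|e^{y_+}\Psi\|\lesssim e^{-\ell^\eta}\|P\|_0 .$$
This proves (S10).

A fixed local operator that is odd under the spin flip is $Z_1$ times a finite sum of monomials. The same proof shows that $\|\Psi\|_\tau$ is negligible when $Q$ is such an operator.

#### 2. The effect of one period of the field

Let $\phi$ be a combination of polynomially many monomials of a fixed degree $q$, all with $d\le w$. We show that
$$\|\mathcal U^\tau(e^{hV}-1)\phi\|_\tau\lesssim\ell^{-3+5\eta}\|\phi\|_0,\tag{S11}$$
$$\|\mathcal U^\tau(e^{hV}-e^{-\Gamma h^2d})\phi\|_\tau\lesssim\ell^{-7/2+5\eta}\|\phi\|_0\qquad(q=2).\tag{S12}$$

On operators with $d=O(w)$, the map $V$ has norm $O(w)$, and it commutes with the weights. Write $(e^{hV}-1)\phi=h\int_0^1e^{\vartheta hV}V\phi\,d\vartheta$ and expand $\mathcal U^Re^{\vartheta hV}$ to first order in $h$. In the weighted norm,
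$$\mathcal U^R(e^{hV}-1)\phi=\mathcal U_0^R\Big[hV\phi+h^2{\sum_{m=0}^R}{}'\,V(m)V\phi\Big]+O\big(|h|^3R^2w^2\|V\phi\|_0\big).\tag{S13}$$
The prime gives the term $m=0$ the weight $1/2$.

Now apply $\mathcal U^{\tau-R}$. By (S10), the first-order term and all pairs with $|x'-x|>R$ become negligible relative to $\|\phi\|_0$. What remains of the bracket is $h^2\mathcal N\phi$, where
$$\mathcal N=\sum_x\mathcal N_x,\qquad \mathcal N_x={\sum_{m=0}^R}{}'\sum_{|x'-x|\le R}V_{x'}(m)V_x,\qquad\|\mathcal N_x\|\lesssim R^2 .$$

Split $\phi$ into pieces with definite $(x_-,x_+)$. On each piece, only $O(w)$ of the $\mathcal N_x$ are nonzero. The map $\mathcal N$ moves each end by at most $2R$. It therefore changes the weight by a bounded factor, and the image of one piece is orthogonal to the images of all but $O(R^2)$ others. Adding the pieces costs a factor $O(R)$, so
$$\|\mathcal N\phi\|_0\lesssim R^3w\|\phi\|_0.$$
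Together with $\|V\phi\|_0\lesssim w\|\phi\|_0$, this gives (S11).

For $q=2$, each piece contains at most four monomials $P$. The operators $V_xP$ are mutually orthogonal, so $\|V\phi\|_0\lesssim w^{1/2}\|\phi\|_0$.

Between its ends, $P$ is a string of $X$ operators. Let $x$ lie on this string, farther than $3R$ from both ends. Then $P$ anticommutes with $Z_x$ and with every $Z(x',m)$ in $\mathcal N_x$, since these operators are odd and are supported inside the string. Hence
$$\mathcal N_xP=-O_xP,\qquad O_x=2{\sum_{m=0}^R}{}'\sum_{|x'-x|\le R}\{Z(x',m),Z_x\}.$$
By section D, $\langle O_x\rangle=\Gamma$ up to a negligible error. The operators $O_x-\langle O_x\rangle$ have norm $O(R^2)$, and they are orthogonal for sites more than $4R$ apart. The $O(R)$ sites near the ends contribute $O(R^3)$. Consequently
$$\|(\mathcal N+\Gamma d)P\|\lesssim R^3w^{1/2},\qquad \|(\mathcal N+\Gamma d)\phi\|_0\lesssim R^4w^{1/2}\|\phi\|_0.$$
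Finally,
$$\mathcal U^R(1-e^{-\Gamma h^2d})\phi=h^2\,\mathcal U_0^R\,\Gamma d\,\phi+O(|h|^3Rw^2\|\phi\|_0).$$
Adding this to (S13) proves (S12).

#### 3. Summation over time

We show that, for $m=t/2+O(1)$,
$$\|\mathbf T^mA^{(2)}\|_m\lesssim\ell^{-1},\qquad\|\mathcal U^mA-\mathbf T^mA^{(2)}\|_m\lesssim\ell^{-3/2+5\eta}.\tag{S14}$$
By linearity there are three cases.

*Bilinear $A$.* Put $\phi_j=\mathbf T^jA$. The map $\mathbf T$ also obeys (S2), and
$$1-e^{-\Gamma h^2d}\le\Gamma h^2d\lesssim t^{-1}e^{(y_+-y_-)/2}.$$
Duhamel's formula relative to $\mathcal U_0^jA$, together with (S8), gives
$$\|\phi_j\|_j\lesssim(1+j/\ell)^{-1/2}+t^{-1}\sum_{i\le j}(1+i/\ell)^{-1/2}\lesssim(1+j/\ell)^{-1/2}.$$
Next,
$$\mathcal U^mA-\phi_m=\sum_{j=1}^m\mathcal U^{m-j}\big(e^{hV}-e^{-\Gamma h^2d}\big)\,\mathcal U_0\phi_{j-1}.$$
The part of $\mathcal U_0\phi_{j-1}$ with $d>w$ has weighted norm at most $e^{-w/\ell}\|e^{2y_+}\mathcal U_0\phi_{j-1}\|$, which is negligible.

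By (S12), the terms with $j\le m-\tau$ sum to $O(\ell^{-7/2+5\eta}\sqrt{t\ell})=O(\ell^{-3/2+5\eta})$. Each of the last $\tau$ terms is $O(|h|w^{1/2}\ell^{-1})$, so together they obey the same bound.

*A monomial of degree $q\ge4$.* Compare in the same way with $\phi_j=\mathcal U_0^jA$. By (S8), $\|\phi_j\|_j\lesssim(1+j/\ell)^{-1}$. Then (S11) gives
$$\|\mathcal U^mA\|_m\lesssim\ell^{-2}+\ell^{-2+5\eta}\ln\ell+\tau|h|w\,\ell^{-2}\lesssim\ell^{-3/2}.$$

*Odd $A$.* We have $\|\mathcal U^RA-\mathcal U_0^RA\|_R\lesssim|h|R^2$. By step 1, $\mathcal U_0^RA$ becomes negligible under the subsequent evolution. This completes the proof of (S14).

These arguments do not depend on the order of the layers or on the signs of the parameters. They therefore apply to the backward evolution of $B_n$, with reflected weights and with $\mathbf T^\dagger$ in place of $\mathbf T$. The product of the forward and backward weights is the constant $e^{2\xi}$. Pairing the two evolutions at time $m$ yields
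$$\big|C(n,t)-\langle B_n^{(2)},\mathbf T^tA^{(2)}\rangle\big|\lesssim e^{-2\xi}\ell^{-5/2+5\eta},\qquad |C(n,t)|\lesssim e^{-2\xi}\ell^{-2}.\tag{S15}$$
Since $\eta$ is arbitrarily small, this proves (9).

### F. Evaluation of the scaling function

Let $\xi$ and $s$ converge as $t\to\infty$. Expand $\mathbf T^t$ in
$$\Delta=e^{-\Gamma h^2d}-1,\qquad \Gamma h^2d=\frac st\,|y_1-y_2|,$$
and consider the term with $k\ge1$ insertions at the times $m_1<\dots<m_k$.

Fix $\beta>3s$ and use $|y|\le(k/\beta)e^{\beta|y|/2k}$ at each insertion. In this way the exponents of the weight move in $k$ steps from $(\beta/2,3\beta/2)$ to $(\beta,\beta)$. By (S2) and (S8), the term is at most
$$C_\beta\Big(\frac{ks}{\beta t}\Big)^k\Big(1+\frac{m_1}\ell\Big)^{-1/2}\Big(1+\frac{t-m_k}\ell\Big)^{-1/2},$$
with $C_\beta$ independent of $k$. The sum over the times is $O\big(\ell^{-2}k^2(ks/\beta)^k/k!\big)$, which is summable in $k$. After multiplication by $\ell^2$, we may therefore take the limit term by term, at fixed distinct values of $m_i/t\in(0,1)$.

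Insert (S7) for every propagator. Applying (S7) with $\alpha=1/2$ and $\alpha=3/2$ gives $e^y|\ell u^m(x)|\lesssim e^{-|y|/2}$. Along each fermion line, the factors $e^y$ multiply to $e^{\xi+o(1)}$. The spatial sums are thus dominated Riemann sums.

A term in which a fermion switches between $e$ and $\bar e$ contains a factor $e^{\pm2ik_*x}$ and tends to zero. A term in which both fermions carry the same wave vanishes by antisymmetry. The two remaining terms are equal, and by (S5) they give the total amplitude $a_Aa_B$.

The limit is therefore $a_Aa_BF(\xi,s)$, where $F$ is the Dyson series in $s$ for the problem
$$\partial_\theta\varphi=-\tfrac13(\partial_{y_1}^3+\partial_{y_2}^3)\varphi-s|y_1-y_2|\varphi,\qquad\varphi|_{\theta=0}=\delta(y_1)\delta(y_2),$$
evaluated at $\theta=1$ and $y_1=y_2=\xi$. In particular, $F(\xi,0)=\mathrm{Ai}(\xi)^2$.

Integrate each term against $e^{\lambda(y_1+y_2)/2}$ over the centre of mass. With $y=y_1-y_2$, the generator becomes $\lambda^3/12+\lambda\partial_y^2-s|y|$. For $\lambda>0$, the Feynman–Kac formula gives
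$$K(\lambda,s):=\langle0|e^{\lambda\partial_y^2-s|y|}|0\rangle=\frac{1}{\sqrt{4\pi\lambda}}\;\mathbb E\,e^{-s\sqrt{2\lambda}\,\mathcal A},$$
where $\mathcal A$ is the integral of the modulus of a standard Brownian bridge.

This identity continues term by term to $\operatorname{Re}\lambda>0$. Since $\mathcal A$ has Gaussian tails, the moduli of the terms sum to $e^{O(|\lambda|)}$ on a vertical line. On that line $e^{\lambda^3/12}$ decays as a Gaussian. We may thus invert the Laplace transform and sum the series, which gives (11).

The even eigenfunctions of $-\lambda\partial_y^2+s|y|$ are $\mathrm{Ai}\big((s/\lambda)^{1/3}|y|-\zeta_j\big)$, with eigenvalues $\zeta_j\lambda^{1/3}s^{2/3}$. The odd ones vanish at the origin. The identity
$$\int_{-\zeta_j}^\infty\mathrm{Ai}^2=\zeta_j\,\mathrm{Ai}(-\zeta_j)^2$$
shows that each normalized even eigenfunction has the squared value $(s/\lambda)^{1/3}/(2\zeta_j)$ at $y=0$. This gives (12).

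We have proved (10) along every convergent sequence $(\xi,s)$, and hence uniformly on compact sets. For large $\xi$, both sides are $O(e^{-2\xi})$, by (S15) and by shifting the contour in (11). This gives the stated uniformity. Equation (14) follows from $K(\lambda/s^2,s)=sK(\lambda,1)$ and dominated convergence.

### G. The constant $\Gamma$ at $b=\pi/4$

At $b=\pi/4$, two free periods equal the spin flip times $\mathcal U_{ZZ}\mathcal U_{YY}$. These two maps are the conjugations by $e^{-iJ\sum Z_xZ_{x+1}}$ and $e^{-iJ\sum Y_xY_{x+1}}$. After an odd number of periods, $Z_0$ has become odd under conjugation by $\prod_xZ_x$, so its autocorrelation vanishes. At even times,
$$\langle Z_0,\mathcal U_0^{2m}Z_0\rangle=(-1)^m\langle Z_0,(\mathcal U_{ZZ}\mathcal U_{YY})^mZ_0\rangle .$$

The $ZZ$ terms couple $\gamma_{2x}$ to $\gamma_{2x+1}$, and the $YY$ terms couple $\gamma_{2x-1}$ to $\gamma_{2x+2}$. As usual for the XY model, the fermions split into two independent brickwork chains. In each of them, $Z_0$ fills a half-line.

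The return amplitude of a filled half-line is the six-vertex partition function on an $m\times m$ grid with domain-wall boundary conditions. Its weights are $(\mathsf a,\mathsf b,\mathsf c)=(1,\,i\sin2J,\,\cos2J)$. For $\mathsf a^2+\mathsf b^2=\mathsf c^2$, this partition function equals $\mathsf c^{m^2}$ [15]. Multiplying the contributions of the two chains gives
$$\langle Z_0,\mathcal U_0^{2m}Z_0\rangle=(-1)^m(\cos2J)^{2m^2}.$$
This yields $\Gamma$ in (13). With $r=\cos^22J$, Jacobi's triple product gives $\Gamma=2\prod_{k\ge1}(1-r^{2k})(1-r^{2k-1})^2>0$.
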